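\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\vn}{{\bf v}_{n}}
\newcommand{\vs}{{\bf v}_{s\alpha}}
\newcommand{\ba}{{\bf b}_{\alpha}}
\newcommand{\Ja}{{\bf J}_{\alpha}}
\newcommand{\Ea}{{\bf E}_{\alpha}}
\newcommand{\Om}{{\bf \Omega}_{\alpha}}
\newcommand{\sect}[1]{\par\vspace{0.2in}\noindent{\bf #1}\par}
\newcommand{\sub}[1]{\par\vspace{0.1in}\noindent\underline{\em #1}\,:\ }
\begin{document}

\title{Hydrodynamics and Stability of Trapped Superfluid Mixtures\\ at Arbitrary Counterflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dissipative hydrodynamic equations of a mixture of any number of superfluid and normal gases are obtained for arbitrary counterflow, in traps with Berry curvature. For periodic traps we prove that they are well posed near every locally stable equilibrium, count the growing modes exactly, and establish nonlinear stability or instability except at threshold. The local Landau criterion guarantees stability for one superfluid and for parallel superflows. When two superflows cross, it can fail however slowly the trap varies, and no local criterion is exact.
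\end{abstract}
\maketitle

Experiments on atomic gases can now set two superfluids in relative motion\cite{Ferrier}, maintain persistent currents in two-component condensates\cite{Beattie}, and subject neutral atoms to geometric gauge fields\cite{Lin}. In such systems the superflow need not be small compared with the speed of sound, and it varies across the cloud. One would like to know which equations govern these flows at finite temperature, and which flows survive.

Landau's two-fluid theory was extended to two superfluids by Khalatnikov and by Andreev and Bashkin\cite{classic}. Ho and Shenoy\cite{HS} derived the dissipative equations of a binary mixture in a trap. Their ten kinetic coefficients are those of an isotropic medium, as is appropriate for slow counterflow, and they excluded traps in which the Berry phase of the atomic spin\cite{HSspin} matters. Dissipation at finite counterflow has been classified for one condensate\cite{Clark,BBMY}, including a Galilean superfluid with a second conserved charge\cite{BDJ}. Related frameworks exist for multifluids, for mixtures at zero temperature, and for relativistic superfluids\cite{multi}.

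Andreev and Melnikovsky\cite{AM} related the critical velocity to thermodynamic inequalities. For uniform states, a positive susceptibility matrix implies linear stability\cite{GM}, and the loss of positivity has been tied to the onset of growth in one and two superfluids\cite{GMS,two}. The work closest to ours is that of Gavassino\cite{Gav}, who treats inhomogeneous mixtures with any number of condensates. He obtains thermodynamic inequalities which ensure linear stability when they hold strictly at every point.

Here we remove both restrictions of Ref.~\cite{HS}, using the same method of derivation, and then solve the stability problem for the resulting equations. Our main result is that the number of growing modes of an inhomogeneous flow equals the number of negative directions of one static quadratic form, and that this form also decides stability under the full nonlinear equations. Pointwise tests turn out to be inexact for mixtures. Positivity of the susceptibility matrix asks too much, and the local Landau criterion asks too little. To our knowledge neither the mode count nor the nonlinear statements were available for inhomogeneous superflow, even with one condensate.

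We should say at the outset what is assumed. The gas is in local equilibrium and free of vortices, and its interactions respect parity and time reversal. The stability results are for a periodic cell with arbitrary smooth potentials, in which the same species are condensed throughout. They concern the hydrodynamic equations, and do not address vortex nucleation.

Section {\bf I} introduces the variables. The equations and their kinetic coefficients are found in Section {\bf II}. The stability theorem is proved in Section {\bf III} and compared with local criteria in Section {\bf IV}. Section {\bf V} treats simpler mixtures.

\sect{I. The hydrodynamic variables, their symmetries, and the stiffness tensor :}

Consider $N$ species, of which the first $M$ are superfluid. Species $\alpha$ feels a static potential $\phi_\alpha({\bf r})$ and a static Berry connection ${\bf A}_\alpha({\bf r})$, both per unit mass. The connection may be magnetic or optical in origin. If $\theta_\alpha$ is the condensate phase, then
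\begin{equation}
\vs=\frac{\hbar}{m_\alpha}\nabla\theta_\alpha-{\bf A}_\alpha ,\qquad
\nabla\times\vs=-\Om ,\qquad \Om\equiv\nabla\times{\bf A}_\alpha .
\label{curl}
\end{equation}
The local state is $U=(s,\rho_\alpha,{\bf g},\vs)$, where $s$, $\rho_\alpha$ and ${\bf g}$ are the densities of entropy, mass and kinetic momentum. The energy density $\epsilon(U)$, which excludes the trap energy, is a smooth function. It has no correction of first order in gradients, because parity combined with time reversal preserves $U$ and reverses $\nabla$ and $\Om$. The conjugate variables $W=(T,\mu_\alpha,\vn,\ba)$ are defined by
\begin{equation}
d\epsilon=T\,ds+\sum_\alpha\mu_\alpha d\rho_\alpha+\vn\cdot d{\bf g}+\sum_\alpha\ba\cdot d\vs ,
\label{de}
\end{equation}
with $\ba=0$ for a normal species. The pressure $P=Ts-\epsilon+\sum\mu_\alpha\rho_\alpha+\vn\cdot{\bf g}$ satisfies
\begin{equation}
dP=s\,dT+\sum_\alpha\rho_\alpha d\mu_\alpha+{\bf g}\cdot d\vn-\sum_\alpha\ba\cdot d\vs .
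\label{dP}
\end{equation}

\sub{Galilean and rotational symmetry}
Let $\rho=\sum\rho_\alpha$. A boost adds $\rho{\bf u}$ to ${\bf g}$, adds ${\bf u}$ to each $\vs$, and adds ${\bf g}\cdot{\bf u}+\rho u^2/2$ to $\epsilon$. Differentiating this statement gives, for an infinitesimal boost,
\begin{equation}
\delta\vn={\bf u},\qquad \delta\mu_\alpha=-\vn\cdot{\bf u},\qquad \delta T=0,\qquad \delta\ba=0 .
\label{boost}
\end{equation}
As in Ref.~\cite{HS}, boosts and rotations also imply
\begin{equation}
{\bf g}=\rho\vn+\sum_\alpha\ba ,\qquad \vn\times{\bf g}+\sum_\alpha\ba\times\vs=0 .
\label{sym}
\end{equation}

\sub{The stiffness tensor}
Regard $P$ as a function of $w=(T,\mu_\alpha,\vn)$ and $v=\{\vs\}$, and denote its derivatives by subscripts. Define
\begin{equation}
\Lambda^{\alpha\beta}_{ij}=\left(\frac{\partial b_{\alpha i}}{\partial v_{s\beta j}}\right)_{w},\qquad
\Lambda[F]=\sum\Lambda^{\alpha\beta}_{ij}F_{\alpha i}F_{\beta j},
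\end{equation}
where $F$ is any $M\times3$ matrix. By Eq.~(\ref{dP}), $(s,\rho_\alpha,{\bf g})=P_w$, $b=-P_v$ and $\Lambda=-P_{vv}$. The mixed derivatives cancel in $\delta W\cdot\delta U$, so the Hessian $\epsilon''$ of the energy is given by
\begin{equation}
\delta U\cdot\epsilon''\delta U=\delta w\cdot P_{ww}\,\delta w+\Lambda[\delta v].
\label{hess}
\end{equation}

\sub{Balance laws}
The curvature exerts a Lorentz force, which does no work. With mass currents ${\bf g}_\alpha$ that add up to ${\bf g}$, and a symmetric stress $\Pi_{ij}$, we have
\begin{align}
\partial_t\rho_\alpha&=-\nabla\cdot{\bf g}_\alpha , &
\partial_t g_i&=-\partial_j\Pi_{ij}+\sum_\alpha({\bf g}_\alpha\times\Om-\rho_\alpha\nabla\phi_\alpha)_i ,\nonumber\\
\partial_t\vs&=-\nabla\chi_\alpha , &
\partial_t\epsilon&=-\nabla\cdot{\bf Q}-\sum_\alpha{\bf g}_\alpha\cdot\nabla\phi_\alpha .
\label{bal}
\end{align}

\sect{II. The hydrodynamic equations at arbitrary counterflow :}

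We define dissipative currents $\Ja$, $\Pi^D$, $\chi^D_\alpha$ and ${\bf J}_s$ by writing
\begin{align}
{\bf g}_\alpha&=\rho_\alpha\vn+\ba+\Ja ,\nonumber\\
\Pi_{ij}&=P\delta_{ij}+g_iv_{nj}+\sum_\alpha v_{s\alpha i}b_{\alpha j}+\Pi^D_{ij},\nonumber\\
\chi_\alpha&=\phi_\alpha+\mu_\alpha+\vn\cdot\vs+\chi^D_\alpha ,\nonumber\\
{\bf Q}&=(\epsilon+P)\vn+\sum_\alpha\left[(\chi_\alpha-\phi_\alpha)\ba+\mu_\alpha\Ja\right]+\Pi^D\cdot\vn+T{\bf J}_s .
\label{cur}
\end{align}
By Eq.~(\ref{sym}), $\sum\Ja=0$ and $\Pi^D$ is symmetric. Now compute $T\partial_ts$ from Eqs.~(\ref{de}), (\ref{bal}) and (\ref{cur}). The terms free of dissipative currents add up to
\[
-T\nabla\cdot(s\vn)+\sum_\alpha\left[v_{ni}b_{\alpha j}(\partial_jv_{s\alpha i}-\partial_iv_{s\alpha j})-\vn\cdot(\ba\times\Om)\right].
\]
The bracket vanishes by Eq.~(\ref{curl}), so the vorticity imposed by the Berry phase produces no entropy. The remaining terms add up to $-T\nabla\cdot{\bf J}_s+TR$, where
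\begin{equation}
TR=-\Pi^D_{ij}e_{ij}-{\bf J}_s\cdot\nabla T-\sum_{\alpha<N}\Ja\cdot(\Ea-{\bf E}_N)-\sum_{\alpha\le M}\chi^D_\alpha\nabla\cdot\ba ,
\label{R}
\end{equation}
\begin{equation}
e_{ij}=\tfrac12(\partial_iv_{nj}+\partial_jv_{ni}),\qquad
\Ea=\nabla(\mu_\alpha+\phi_\alpha)-\vn\times\Om .
\end{equation}
Eliminating $\nabla P$ with Eq.~(\ref{dP}), and using Eq.~(\ref{curl}) once more, we obtain
\begin{align}
{\bf I.}\quad&\partial_t\rho_\alpha=-\nabla\cdot(\rho_\alpha\vn+\ba+\Ja),\label{I}\\
{\bf II.}\quad&\partial_tg_i=-s\,\partial_iT-g_j\partial_iv_{nj}-\partial_j(g_iv_{nj}+\Pi^D_{ij})\nonumber\\
&\qquad\quad-\sum_\alpha\left[\rho_\alpha\Ea+\vs\nabla\cdot\ba-\Ja\times\Om\right]_i ,\\
{\bf III.}\quad&\partial_t\vs=-\nabla(\phi_\alpha+\mu_\alpha+\vn\cdot\vs+\chi^D_\alpha),\\
{\bf IV.}\quad&\partial_ts=-\nabla\cdot(s\vn+{\bf J}_s)+R .\label{IV}
\end{align}

\sub{The kinetic coefficients}
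Equation (\ref{R}) identifies $6+3N+M$ forces,
\[
X=(e_{ij},\ \nabla T,\ \Ea-{\bf E}_N,\ \nabla\cdot\ba).
\]
In linear response,
\begin{equation}
(\Pi^D,{\bf J}_s,\Ja,\chi^D_\alpha)=-LX,\qquad TR=X\cdot LX .
\label{L}
\end{equation}
Only the forces are taken to be small. The matrix $L$ is a smooth function of the local state, including the counterflows $\vs-\vn$.

Let $Z$ be the diagonal matrix equal to $+1$ on $e_{ij}$ and $\nabla\cdot\ba$, and to $-1$ on the vector forces. Parity acts on the forces as $Z$ and time reversal acts as $-Z$. Both reverse the counterflows. If $L^-$ is the matrix at reversed counterflow, the Onsager relations give $L^{\rm T}=ZL^-Z$, and parity gives $L=ZL^-Z$. Hence $L$ is symmetric at every counterflow. The second law says that it is positive semidefinite.

Further, $L$ commutes with the rotations and reflections that fix all the counterflows. A representation of this group that occurs $d$ times among the forces contributes $\Delta(d)=d(d+1)/2$ coefficients. With no counterflow, the forces comprise $M+1$ scalars, $N$ vectors and one tensor. With counterflows along one axis, they comprise $N+M+2$ scalars, $N+1$ transverse vectors and one transverse tensor. With counterflows spanning a plane, $2N+M+4$ forces are even under reflection in that plane and $N+2$ are odd. The numbers of independent coefficients are therefore as follows.
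\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}c}
counterflows & general $N$, $M$ & $N=M=2$\\ \hline
zero & $\Delta(M+1)+\Delta(N)+1$ & 10\\
collinear & $\Delta(N+M+2)+\Delta(N+1)+1$ & 28\\
coplanar & $\Delta(2N+M+4)+\Delta(N+2)$ & 65\\
non-coplanar & $\Delta(3N+M+6)$ & does not occur
\end{tabular}
\end{center}
For $N=M=2$ and $\Om=0$, the first line gives the equations of Ho and Shenoy. The second line reproduces the 14 coefficients of a pure superfluid\cite{BBMY} at $N=M=1$, and the 22 of Ref.~\cite{BDJ} at $N=2$, $M=1$.

\sect{III. Stability of trapped superflows :}

From now on all fields, including ${\bf A}_\alpha$, are periodic. By an equilibrium we mean a smooth state $\bar U({\bf r})$ with
\begin{equation}
\vn=0,\qquad T={\rm const}>0,\qquad \mu_\alpha+\phi_\alpha={\rm const},\qquad\nabla\cdot\ba=0 .
\label{eq}
\end{equation}
It is a stationary solution of {\bf I} to {\bf IV}, and it may carry persistent currents. We call it {\em locally stable} if at every point

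\noindent (H1) $P_{ww}$ is positive definite;

\noindent (H2) $L$ is positive definite;

\noindent (H3) the $M\times M$ matrix $\Lambda^{\alpha\beta}_{ij}k_ik_j$ is positive definite for all ${\bf k}\neq0$.

\noindent The first condition is ordinary thermodynamic stability at fixed superfluid velocities. The second says that every force dissipates. We shall see that the third is the local Landau criterion, that is, the stability condition for a uniform gas in the given local state.

Write $\langle\cdot,\cdot\rangle$ for the $L^2$ product on the cell and $\|\cdot\|_k$ for the norm of the Sobolev space $H^k$. The letters $c$ and $C$ denote positive constants. A disturbance is $\Psi=U-\bar U$ with $\delta\vs=\nabla\vartheta_\alpha$, where $\vartheta_\alpha$ is periodic, so that the winding numbers are fixed. Let ${\sf P}$ project each $\vs$ or $\ba$ component orthogonally onto such gradients and leave the other components alone. Put $\Phi={\sf P}(W-\bar W)$. The forces are then $X={\cal X}\Phi$, with ${\cal X}$ a fixed linear differential operator. Equations (\ref{I}) to (\ref{L}) take the exact form
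\begin{equation}
\partial_t\Psi={\cal J}(U)\Phi-{\cal X}^\dagger L(U){\cal X}\Phi+(R,0,0,0).
\label{form}
\end{equation}
Here ${\cal J}(U)$ is the first order operator that collects the terms without dissipative currents. These terms cancel in pairs in $\langle\Phi,{\cal J}\Phi\rangle$ after integration by parts. To linear order $\Phi={\cal H}\Psi$, where ${\cal H}={\sf P}\epsilon''(\bar U){\sf P}$. The linearized motion therefore obeys
\begin{equation}
\frac{d{\cal F}}{dt}=-2\langle X,LX\rangle,\qquad {\cal F}[\Psi]\equiv\langle\Psi,{\cal H}\Psi\rangle .
\label{dF}
\end{equation}

We must also account for the conservation laws. Let ${\cal Z}$ be the finite dimensional space of fields $\zeta=(\tau,c_\alpha({\bf r}),{\bf u},0)$, with $\tau$ and ${\bf u}$ constant, such that
\begin{equation}
\nabla c_\alpha={\bf u}\times\Om,\qquad{\bf u}\cdot\nabla\phi_\alpha=0\qquad\mbox{for all }\alpha .
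\label{Z}
\end{equation}
By Eq.~(\ref{bal}), $\int({\bf u}\cdot{\bf g}+\sum c_\alpha\rho_\alpha)$ is conserved. These integrals are the masses and, if the trap has a translation symmetry, the associated momenta. The total energy is also conserved. Together with the masses it fixes $\int\delta s$ up to terms quadratic in $\Psi$. Let $Y$ be the space of disturbances orthogonal to ${\cal Z}$. It is invariant under the linearized motion. Let ${\cal I}$ be the largest dimension of a subspace of $Y$ on which ${\cal F}$ is negative definite.

\vspace{0.1in}
\noindent{\bf Theorem.} {\em Consider a locally stable equilibrium, and let $k\ge4$ be an integer. Small data in $H^k$ determine a unique small solution of Eqs.~(\ref{I}) to (\ref{L}), which continues as long as it remains small. Moreover:}

\noindent{\bf (A)} {\em The linearized equations have exactly ${\cal I}$ growing modes, counted with algebraic multiplicity, and no undamped oscillation.}

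\noindent{\bf (B)} {\em If ${\cal F}$ is positive definite on $Y$, every sufficiently small disturbance that leaves the conserved quantities unchanged exists for all $t\geq0$ and obeys $\|\Psi(t)\|_k\le Ce^{-ct}\|\Psi(0)\|_k$.}

\noindent{\bf (C)} {\em If ${\cal I}\ge1$, there are an $r_0>0$ and arbitrarily small initial disturbances whose solutions leave the ball $\|\Psi\|_k<r_0$.}
\vspace{0.1in}

In particular, stability does not depend on the values of the kinetic coefficients. Statement (A) is of Kelvin--Tait--Chetaev type, and analogous counts have been proved for viscous stars\cite{CLW}. The proof adapts the normal form and compensating term of Kawashima and Shizuta\cite{KS}, the damping estimate of Mascia and Zumbrun\cite{MZ}, and the bootstrap of Guo and Strauss\cite{GS}. The difficulty here is that the total density does not diffuse while $\epsilon''$ may be indefinite. We deal with it by a nonlocal change of variables.

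We use the standard calculus of pseudodifferential operators on the torus\cite{Taylor}. An operator of order $d$ maps $H^{k+d}$ to $H^k$, and its commutator with $\partial^a$ has order $d+|a|-1$. If $K$ has order zero and is invertible on $L^2$, its inverse has order zero. For any $K$ of order zero, Calder\'on's estimate bounds the commutator $[K,f\partial_j]$ on $L^2$ by $C\|f\|_{C^1}$.

\sub{A change of variables}
Use $\rho$ as a variable in place of $\rho_N$. Its conjugate is $\mu_N$, and the other densities have conjugates $\mu_\alpha-\mu_N$. Split $\Psi=(\Psi_0,\Psi_1)$ and $\Phi=(\Phi_0,\Phi_1)$, with $\Psi_0=\delta\rho$ and $\Phi_0=\delta\mu_N$. The forces involve only $\Phi_1$. In Fourier space $e_{ij}$ controls $\nabla\vn$, and $\nabla\cdot\ba$ controls $\nabla{\sf P}\ba$. After interpolation of the undifferentiated terms,
\begin{equation}
\|\Phi_1\|_1\le C(\|X\|_0+\|\Phi_1\|_{-1}).
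\label{korn}
\end{equation}
Condition (H3) gives G\aa rding's inequality, $\int\Lambda[\nabla\vartheta]\ge c\|\nabla\vartheta\|_0^2-C\|\vartheta\|_0^2$. By Eq.~(\ref{hess}) and (H1), we then have ${\cal H}'\equiv{\cal H}+{\cal C}\ge c$, where ${\cal C}$ is a large multiple of the projection of $\delta v$ on a large finite set of Fourier modes. The operators
\[
B=({\cal H}'_{11})^{-1},\qquad K={\cal H}'_{00}-{\cal H}'_{01}B{\cal H}'_{10}
\]
are symmetric, of order zero, and bounded below by a positive constant. (To invert ${\cal H}'_{11}$, extend it by the identity on the kernel of ${\sf P}$.) Define
\begin{equation}
n=(n_0,n_1)=(\Psi_0,\ \Phi_1+{\cal C}\Psi_1).
\end{equation}
To linear order,
\begin{gather}
\Psi_1=B(n_1-{\cal H}'_{10}n_0),\qquad\Phi_0=Kn_0+{\cal H}'_{01}Bn_1,\label{lin}\\
\langle\Psi,{\cal H}'\Psi\rangle=\langle n_0,Kn_0\rangle+\langle n_1,Bn_1\rangle .\nonumber
\end{gather}
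By the inverse function theorem, $\Psi\mapsto n$ is a smooth change of variables near zero in $H^k$. We write Eq.~(\ref{form}) as
\begin{equation}
\partial_tn={\cal A}n+{\cal N}(n),
\label{neq}
\end{equation}
where ${\cal A}n$ is the linear part. Since $\partial_t\rho=-\nabla\cdot(\rho\vn+\sum\ba)$, the block ${\cal A}_{00}$ is smoothing and ${\cal A}_{01}$ has order one. The blocks ${\cal A}_{10}$ and ${\cal A}_{11}$ have orders one and two. The norms suited to this structure are
\[
[n]_k=\|n_0\|_k+\|n_1\|_{k+1},\qquad[n]^*_k=\|n_0\|_k+\|n_1\|_{k-1}.
\]

\sub{Damping of the total density}
Consider the linearized motion. The part of Eq.~(\ref{form}) that contains $\Phi_0$ is $\partial_t{\bf g}=-\rho\nabla\Phi_0$, $\partial_t\vs=-\nabla\Phi_0$. This is a local boost. By Eq.~(\ref{boost}),
\[
\|\partial_t\vn+\nabla\Phi_0\|_{-1}\le C\|\Phi_1\|_1 .
\]
Also $\|\partial_t\Phi_0\|_{-1}\le C(\|\Phi_0\|_0+\|\Phi_1\|_1)$. The quantity $I=\langle\vn,\nabla(1-\nabla^2)^{-1}\Phi_0\rangle$ thus satisfies
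\begin{equation}
\frac{dI}{dt}\le-\|\Phi_0\|_0^2+\|\Phi_0\|_{-1}^2+C\|\Phi_1\|_1(\|\Phi_0\|_0+\|\Phi_1\|_1).
\label{dI}
\end{equation}
Using the linear relations (\ref{lin}), define a fixed symmetric operator ${\cal G}$ by
\[
\langle n,{\cal G}n\rangle=\langle\Psi,{\cal H}'\Psi\rangle+\sigma I .
\]
It equals ${\rm diag}(K,B)$ plus an operator of order $-1$. It is therefore bounded in the norm $[\,\cdot\,]_0$, and ${\cal G}\ge c$ for small $\sigma>0$. The time derivative of $\langle\Psi,{\cal C}\Psi\rangle$ is at most $C\|n\|_{-1}^2$. Combining Eqs.~(\ref{dF}), (\ref{korn}), (\ref{lin}) and (\ref{dI}), we find for small $\sigma$
\begin{equation}
2\langle{\cal G}n,{\cal A}n\rangle\le-c[n]_0^2+C\|n\|_{-1}^2 .
\label{basic}
\end{equation}

\sub{The nonlinear equations}
Let $G_k=\sum_{|a|\le k}\langle\partial^an,{\cal G}\partial^an\rangle$, which is equivalent to $\|n\|_k^2$. Differentiate Eq.~(\ref{neq}) and apply Eq.~(\ref{basic}) to each $\partial^an$. Three further kinds of terms appear in $dG_k/dt$.

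(i) {\em Commutators.} From the orders of the blocks of ${\cal A}$, the $[\,\cdot\,]^*_0$ norm of $(\partial^a{\cal A}-{\cal A}\partial^a)n$ is at most $C[n]_{k-1}$. These terms contribute at most $C[n]_k[n]_{k-1}$.

(ii) {\em Nonlinear terms other than advection of density.} Write ${\cal N}=(-\vn\cdot\nabla n_0,\,0)+{\cal N}'$. For small $\|n\|_k$ we claim that
\begin{equation}
[{\cal N}']_k^*\le C\|n\|_k[n]_k .
\label{Nest}
\end{equation}
Indeed, $\Psi$ and $\Phi_0$ differ from their linear expressions by $O(\|n\|_k^2)$ in $H^k$. The same holds for $\Phi_1=n_1-{\cal C}\Psi_1$ in $H^{k+1}$, because ${\cal C}$ is smoothing. Thus ${\cal N}'_0$ is $-n_0\nabla\cdot\vn$ plus a smoothed quadratic term. Next, $\partial_tn_1$ is the second block of $({\sf P}\epsilon''(U)+{\cal C})\partial_t\Psi$. By Eq.~(\ref{form}), it involves at most one derivative of $\Psi$ and $\Phi_0$, and it is linear in the second derivatives of $\Phi_1$. Since $H^{k-1}$ and $H^k$ are algebras, Eq.~(\ref{Nest}) follows. The contribution to $dG_k/dt$ is at most $C\|n\|_k[n]_k^2$.

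(iii) {\em Advection of density.} Put $f=\partial^an_0$. Then $\partial^a(\vn\cdot\nabla n_0)$ equals $\vn\cdot\nabla f$ up to $O(\|n\|_k^2)$ in $L^2$. The part of ${\cal G}$ of order $-1$ absorbs the extra derivative. For the remaining part,
\[
2\langle Kf,\vn\cdot\nabla f\rangle=\langle f,[K,\vn\cdot\nabla]f\rangle-\langle f\,\nabla\cdot\vn,Kf\rangle ,
\]
which is $O(\|n\|_k^3)$ by Calder\'on's estimate.

Interpolating $[n]_{k-1}$ between $[n]_k$ and $\|n\|_{-1}$, we get $dG_k/dt\le-c[n]_k^2+C\|n\|_{-1}^2$ while $\|n\|_k$ is small. Hence
\begin{equation}
G_k(t)\le e^{-ct}G_k(0)+C\int_0^te^{-c(t-t')}\|n(t')\|_{-1}^2\,dt' .
\label{damp}
\end{equation}

To construct solutions, add $-h\nabla^4n$ to the right side of Eq.~(\ref{neq}), with $0<h<1$. The other terms form a smooth map from a ball of $H^k$ into $H^{k-2}$. The contraction principle then gives a local solution, square integrable in time with values in $H^{k+2}$, for which the steps above are legitimate. The new term adds at most $h(-c\|n\|_{k+2}^2+C\|n\|_{-1}^2)$ to $dG_k/dt$, so Eq.~(\ref{damp}) holds uniformly in $h$. On any fixed interval $[0,t_1]$, small enough data therefore give $\|n(t)\|_k\le C(t_1)\|n(0)\|_k$. The time derivatives are bounded in $L^2$, so a subsequence converges uniformly in $H^{k-1}$ as $h\to0$. The limit solves Eq.~(\ref{neq}), and obeys Eq.~(\ref{damp}) by weak lower semicontinuity.

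For two small solutions $n$ and $\tilde n$, the terms listed in (ii) satisfy
\[
[{\cal N}'(n)-{\cal N}'(\tilde n)]^*_0\le C(\|n\|_k+\|\tilde n\|_k)[n-\tilde n]_0 ,
\]
because $H^k\subset C^2$. Advection is treated as in (iii). Equation (\ref{basic}) and Gronwall's inequality then give uniqueness and Lipschitz dependence on the data in $L^2$. By restarting the construction, we can continue the solution, with Eq.~(\ref{damp}), as long as it stays small.

For the linear equation no smallness is needed. We obtain a strongly continuous semigroup $S(t)$ on $L^2$. By density, it satisfies the integrated form of Eq.~(\ref{dF}), and Eq.~(\ref{damp}) with $k=0$.

\sub{Disturbances that produce no entropy}
Suppose that $X=0$ for a linear disturbance. Then $\delta T$ and $\vn\equiv{\bf u}$ are constant, ${\sf P}\delta\ba=0$, and all the $\Ea$ equal one field ${\bf E}$. Its cell average vanishes, since $\delta\mu_\alpha$ and ${\bf A}_\alpha$ are periodic. With Eq.~(\ref{curl}), equations {\bf I} to {\bf IV} say that $\partial_t\Psi$ is the translation $-({\bf u}\cdot\nabla)\bar U$ plus a local boost by $-{\bf E}$. By Eqs.~(\ref{boost}) and (\ref{eq}),
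\begin{equation}
\partial_t\vn=-{\bf E},\qquad\partial_t\delta\mu_\alpha={\bf u}\cdot\nabla\phi_\alpha .
\label{rigid}
\end{equation}
If the disturbance varies as $e^{\lambda t}$ with $\lambda\ne0$, then ${\bf E}=-\lambda{\bf u}$ is constant and hence zero. So ${\bf u}=0$ and $\lambda\Psi=0$. Thus every mode with $\lambda\neq0$ has $X\ne0$.

\sub{Proof of (A)}
Apply Eq.~(\ref{damp}) with $k=0$ to unit vectors that tend weakly to zero. The integral tends to zero, because $L^2$ is compactly embedded in $H^{-1}$. The distance from $S(t)$ to the compact operators is therefore at most $Ce^{-ct}$. A semigroup with this property has finitely many eigenvalues with ${\rm Re}\,\lambda\ge0$, each of finite algebraic multiplicity, and decays exponentially on an invariant complement of their generalized eigenspaces\cite{EN}. All generalized eigenvectors with $\lambda\ne0$ lie in $Y$, by the conservation laws.

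For an eigenvector with imaginary $\lambda\ne0$, the Hermitian form ${\cal F}$ is constant in time. This forces $X=0$, which we have excluded. Hence $Y=Y_+\oplus Y_0\oplus Y_-$, where $Y_+$ belongs to the growing modes, $Y_0$ is the generalized kernel of ${\cal A}$ in $Y$, and $Y_-$ decays.

We claim that $\Phi\in{\cal Z}$ for every $\Psi\in Y_0$, so that $Y_0$ is ${\cal F}$-orthogonal to all of $Y$. Assume this for the elements annihilated by ${\cal A}^j$, the case $j=0$ being trivial. Let $\Psi$ be annihilated by ${\cal A}^{j+1}$. The assumption applies to $\Psi(t)-\Psi(0)$, so ${\cal F}$ is constant and $X=0$. It also applies to $\partial_t\Psi$. By Eq.~(\ref{rigid}), ${\bf E}$ is then constant, and hence zero. By Eqs.~(\ref{Z}) and (\ref{rigid}), ${\bf u}\cdot\nabla\phi_\alpha$ is constant as well, and it too has zero average. Therefore $\Phi\in{\cal Z}$, which proves the claim.

Finally, Eq.~(\ref{dF}) gives
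\[
{\cal F}=2\int_0^\infty\!\langle X,LX\rangle dt\ \ \mbox{on }Y_-,\qquad
{\cal F}=-2\int_{-\infty}^0\!\langle X,LX\rangle dt\ \ \mbox{on }Y_+ .
\]
If the second integral vanished for some $\Psi\ne0$, then by analyticity in time $X$ would vanish on an invariant subspace of $Y_+$, and so on a growing eigenvector. This is impossible. Thus ${\cal F}$ is negative definite on $Y_+$ and nonnegative on $Y_0\oplus Y_-$. It follows that $\dim Y_+={\cal I}$.

\sub{Proof of (B) and (C)}
Since $\|{\cal N}\|_0\le C\|n\|_k^2$, Duhamel's formula gives
\begin{equation}
\|n(t)-S(t)n(0)\|_0\le C\int_0^t\|S(t-t')\|\,\|n(t')\|_k^2\,dt' .
\label{duh}
\end{equation}
In case (B) we have $Y=Y_-$. Data of size $\delta=\|n(0)\|_k$ with unchanged conserved quantities lie within $O(\delta^2)$ of $Y$. On $[0,t_1]$ we thus have $\|n(t)\|_0\le Ce^{-ct}\delta+C(t_1)\delta^2$. Equation (\ref{damp}) gives a bound of the same form for $\|n(t)\|_k$. Taking $t_1$ large and then $\delta$ small, we get $\|n(t_1)\|_k\le\delta/2$. Iteration proves (B).

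In case (C), let $\lambda_*>0$ be the largest growth rate, so that $\|S(t)\|\le Ce^{3\lambda_*t/2}$. Choose a smooth real $n^*$ with a nonzero component along the modes of that rate. Then $c_1a(t)\le\|S(t)n^*\|_0\le C_1a(t)$, where $a(t)=(1+t)^je^{\lambda_*t}$ for some integer $j\ge0$. Take $n(0)=\delta n^*$, and suppose that the solution stays small. As long as $\|n\|_0\le2C_1\delta a$, Eq.~(\ref{damp}) gives $\|n\|_k\le C\delta a$, and the right side of Eq.~(\ref{duh}) is at most $C(\delta a)^2$. These bounds therefore persist until $\delta a$ reaches a small number $r_1$ independent of $\delta$. At that time $\|n\|_0\ge c_1r_1/2$. This proves (C).

\sect{IV. Local criteria and crossed superflows :}

The number ${\cal I}$ can be computed from the phases alone. Let $\zeta_j$ be a basis of ${\cal Z}$, regarded as variations of $w$. The constraints that define $Y$ read $\int\zeta_j\cdot P_{ww}\delta w=-\ell_j$, where $\ell_j=\int\zeta_j\cdot P_{wv}\nabla\vartheta$. Minimizing the integral of Eq.~(\ref{hess}) over $\delta w$, we find that ${\cal I}$ is the number of negative directions of
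\begin{equation}
{\cal W}[\vartheta]=\int\Lambda[\nabla\vartheta]+\sum_{jl}\ell_j({\cal M}^{-1})_{jl}\ell_l,\qquad
{\cal M}_{jl}=\int\zeta_j\cdot P_{ww}\zeta_l .
\label{W}
\end{equation}
If the trap and the equilibrium are independent of $y$, so are the $\zeta_j$. Then $\ell_j=0$ for phases that vary sinusoidally in $y$.

For a plane wave in a uniform gas, the problem is finite dimensional, and the counting argument for (A) applies without (H3). The number of growing modes at wave vector ${\bf k}\neq0$ is the number of negative eigenvalues of $\Lambda^{\alpha\beta}_{ij}k_ik_j$. This identifies (H3) as the local Landau criterion.

Condition (H3) says that $\Lambda[F]>0$ for matrices $F$ of rank one. Call a local state {\em convex} if $\Lambda[F]>0$ for all $F\neq0$. Given (H1), this is the positivity of $\epsilon''$, the kind of condition used in Refs.~\cite{GM,Gav}. By (B), an equilibrium that is convex everywhere is nonlinearly stable. The difference between the two conditions is familiar in elasticity, where it allows an inhomogeneous body to be unstable although its material is strongly elliptic at every point\cite{elast}. We now determine when the same thing happens in a superfluid.

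\sub{Parallel flows}
Suppose that at each point all the $\vs$ lie along one axis $\hat{\bf e}({\bf r})$. Symmetry gives
\[
\Lambda^{\alpha\beta}_{ij}=\Lambda^{\alpha\beta}_\parallel\hat e_i\hat e_j+\Lambda^{\alpha\beta}_\perp(\delta_{ij}-\hat e_i\hat e_j).
\]
Condition (H3) makes both $\Lambda_\parallel$ and $\Lambda_\perp$ positive definite, so the state is convex. For parallel or antiparallel flows, local stability therefore implies nonlinear stability in every periodic trap.

\sub{Crossed flows in a Bose mixture}
Take two mean field condensates and a thermal cloud, with the model pressure
\begin{equation}
P=\tfrac12\tilde\mu\cdot\Gamma^{-1}\tilde\mu+P_{\rm th}(T,\mu_\alpha+\tfrac12v_n^2),\qquad
\tilde\mu_\alpha=\mu_\alpha+\vn\cdot\vs-\tfrac12v_{s\alpha}^2 .
\end{equation}
Here $\Gamma$ is the positive definite interaction matrix, and $\gamma=\Gamma_{12}/\sqrt{\Gamma_{11}\Gamma_{22}}\neq0$. The function $P_{\rm th}$ is arbitrary, provided that its first derivatives and its Hessian are positive. Then (H1) holds, and we take any $L$ that satisfies (H2). The superfluid densities are $\rho_s=\Gamma^{-1}\tilde\mu$, and at $\vn=0$,
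\[
\ba=\rho_{s\alpha}\vs,\qquad
\Lambda^{\alpha\beta}_{ij}=\rho_{s\alpha}\delta_{\alpha\beta}\delta_{ij}-(\Gamma^{-1})_{\alpha\beta}v_{s\alpha i}v_{s\beta j}.
\]
Let ${\bf v}_{s1}=v_1(x)\hat{\bf y}$ and ${\bf v}_{s2}=v_2(x)\hat{\bf x}$, with positive $\rho_{s\alpha}(x)$ and constant $\rho_{s2}v_2$. This is an equilibrium in the potentials $\phi_\alpha=-(\Gamma\rho_s)_\alpha-v_\alpha^2/2$. Berry curvature is needed only if $v_1$ varies. In terms of the Mach numbers $a_\alpha=v_\alpha/\sqrt{(1-\gamma^2)\Gamma_{\alpha\alpha}\rho_{s\alpha}}$,
\begin{equation}
\Lambda[\nabla\vartheta]=\rho_{s1}\left[|\nabla\vartheta_1|^2-a_1^2(\partial_y\vartheta_1)^2\right]
+\rho_{s2}\left[|\nabla\vartheta_2|^2-a_2^2(\partial_x\vartheta_2)^2\right]+2\kappa\,\partial_y\vartheta_1\partial_x\vartheta_2 ,
\end{equation}
where $\kappa=\gamma a_1a_2\sqrt{\rho_{s1}\rho_{s2}}$. For a unit vector ${\bf k}$, the determinant in (H3) is
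\[
\rho_{s1}\rho_{s2}\left[1-a_1^2k_y^2-a_2^2k_x^2+(1-\gamma^2)a_1^2a_2^2k_x^2k_y^2\right].
\]
Together with the diagonal entries, this shows that the local Landau criterion is $|a_1|<1$, $|a_2|<1$. (Uniform crossed flows at zero temperature were studied in Ref.~\cite{KF}.) Convexity requires in addition
\begin{equation}
a_1^2<a_*^2\equiv\frac{1-a_2^2}{1-a_2^2+\gamma^2a_2^2}.
\label{convex}
\end{equation}

Now let $q=2\pi/L_y$, where $L_y$ is the length of the cell along $y$. Try $\vartheta_1=q^{-1}\sin qy$ and $\vartheta_2=p(x)\cos qy$. With $D=\rho_{s2}(1-a_2^2)$, cell volume $V$, and a bar for the average over $x$,
\begin{equation}
2{\cal W}/V=\overline{\rho_{s1}(1-a_1^2)}+\overline{Dp'^2+2\kappa p'+q^2\rho_{s2}p^2}.
\label{trial}
\end{equation}
Choose $p'=(\kappa_0-\kappa)/D$, with the constant $\kappa_0$ fixed by the periodicity of $p$. By the Theorem, the flow is linearly and nonlinearly unstable in a long enough cell if
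\begin{equation}
\overline{(\kappa-\kappa_0)^2/D}\;>\;\overline{\rho_{s1}(1-a_1^2)} .
\label{crit}
\end{equation}
Physically, a long wave in the first condensate pushes on the second with a strength $\kappa$ that varies from layer to layer. The second condensate relaxes in response, and the energy it releases can exceed the cost of the wave. There are two simple cases.

(a) {\em No Berry curvature.} Let $\rho_{s1}$ and $v_1$ be constant, let $v_2\neq0$, and let $\rho_{s2}(x)$ be any nonconstant profile with $|a_2|<1$. Then $\kappa\propto1/\rho_{s2}$ varies. In a cell of any length, the minimum over $p$ of the second average in Eq.~(\ref{trial}) is $-\rho_{s1}a_1^2\Sigma$, with $\Sigma>0$ independent of $a_1$. The flow is unstable throughout the range
\begin{equation}
(1+\Sigma)^{-1}<a_1^2<1 ,
\end{equation}
in which every point satisfies the Landau criterion. The shift obtained in this way is modest. For example, let $\gamma=0.9$, let $a_2=0.9$ on a quarter of the cell, and let $\rho_{s2}$ be twice as large on the rest. For thin transition layers and a long cell, Eq.~(\ref{crit}) gives $\Sigma\simeq0.05$.

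(b) {\em Berry curvature on one species.} Let the densities $\rho_{s\alpha}$ and the velocity $v_2\ne0$ be uniform, and let $a_1=a\cos(2\pi x/L_x)$ with $0<a<1$. Equation (\ref{convex}) proves stability for $a<a_*$. Equation (\ref{crit}) proves instability in a long cell for $a>\sqrt2\,a_*$. Since $a_*\to0$ as $a_2\to1$, the local criterion $a<1$ overestimates the critical velocity of the first species by an arbitrarily large factor.

These effects are not gradient corrections. Stretching the trap and the cell by a common factor, at fixed densities and velocities, leaves ${\cal I}$ unchanged.

\sub{Crossed flows with any equation of state}
Let $M=2$. Take any local state with $\vn=0$ that satisfies (H1) to (H3) and has $\Lambda[F]<0$ for some $F$. We show that {\em the uniform gas in this state is nonlinearly stable, but there is an unstable equilibrium in which every point is a rotated copy of the same state.}

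The first statement follows from (B), since (H3) makes ${\cal W}$ positive on each Fourier mode. For the second, choose axes so that the two rows of $F$ are $\xi_\alpha\hat{\bf x}+\eta_\alpha\hat{\bf y}$. Rotate the state about $\hat{\bf x}$ through a smooth periodic angle $\psi(x)$. Let $\psi=0$ on one half of the cell and $\psi=\pi$ on the other, apart from layers of relative width $\delta$. The components $b_{\alpha x}$ are constant, so $\nabla\cdot\ba=0$. We thus have a locally stable equilibrium for constant $\phi_\alpha$ and ${\bf A}_\alpha=-\vs(x)$. Take
\[
\vartheta_\alpha=\eta_\alpha q^{-1}\sin qy+\xi_\alpha\,p(x)\cos qy ,
\]
where $p'=1$ on the first half and $p'=-1$ on the second. Up to terms of order $qL_x$, the gradient is $F\cos qy$ on the first half, and is minus the rotated copy of $F\cos qy$ on the second. Hence
\[
2{\cal W}/V=\Lambda[F]+O(\delta)+O(qL_x),
\]
which is negative for thin layers and a long cell. This proves the statement.

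Marginal states aside, convexity is thus the weakest rotation invariant local condition that guarantees the stability of a binary superfluid in all traps. Yet it is not necessary for stability. Equation (\ref{convex}) shows that states between the two conditions exist, so no test applied point by point can be both necessary and sufficient. The deciding quantity is the functional (\ref{W}).

\sect{V. Other mixture systems :}

\noindent(a) \underline{One superfluid with any number of normal fluids}\,: This case, $M=1$, includes Landau's two-fluid equations and a condensate mixed with normal Fermions. Every nonzero $F$ has rank one, so (H3) coincides with convexity. Every locally stable equilibrium is therefore nonlinearly and exponentially stable, whatever the periodic potentials and Berry connections.

\vspace{0.1in}
\noindent(b) \underline{Mixtures of normal fluids}\,: For $M=0$, equation {\bf III} and condition (H3) are absent, and (H1) and (H2) imply stability. The Berry curvature still enters the dissipation. By Eq.~(\ref{R}), even a uniform flow drives diffusion through the force $-\vn\times(\Om-{\bf\Omega}_N)$.

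\vspace{0.1in}
\noindent(c) \underline{Clouds containing several phases}\,: Equations {\bf I} to {\bf IV} hold in each region with the appropriate $M$. The Theorem does not cover such clouds, since (H3) degenerates where a superfluid density vanishes. Its extension to this case remains open.

\end{document}
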